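\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}(B,r)}

\title{A short proof of the convergence rates in quantum homodyne
tomography with noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubry, Butucea and Meziani showed that a quantum state whose matrix
elements are bounded by $e^{-B(j+k)^{r/2}}$ can be estimated from
homodyne data even when the detection efficiency is $\eta\le 1/2$, and
they computed the rate in $\mathbb{L}_2$ risk. We give a short proof of
this theorem, with the same estimator, tuning and rate, valid for all
$0<\eta<1$. One shift of contour in a Gaussian integral replaces all the
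estimates on Laguerre functions. The argument also gives their rates for
noiseless data and for the Wigner function, with smaller logarithmic
factors. Their bound for the estimator without cut-off, when
$1/2<\eta<1$, fails as stated, and we prove a corrected version.
\end{abstract}

\section{Introduction}

\noindent Homodyne tomography reconstructs the state of a mode of light
from measurements of its quadratures. Losses in the detectors add
Gaussian noise to these measurements, and when half of the photons or more
are lost, the usual reconstruction formula diverges. The main theorem of
Aubry, Butucea and Meziani \cite[Theorem~3]{ABM} says that a frequency
cut-off repairs the formula, and gives the resulting rate. Our purpose is
to prove that theorem by elementary means.

\subsection{Quantum states}

\noindent A state is a positive operator $\rho$ of trace one on
$L^2(\R)$. Its \emph{density matrix} is
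$\rho_{j,k}:=\langle h_j,\rho h_k\rangle$, where
\[
 h_j(x):=(2^jj!\sqrt\pi)^{-1/2}H_j(x)e^{-x^2/2},\qquad j\in\N,
\]
are the Hermite functions. For $B>0$ and $0<r\le2$ we work over the class
\[
 \cR:=\{\rho \text{ state}:\ |\rho_{j,k}|\le e^{-B(j+k)^{r/2}}
 \text{ for all } j,k\}.
\]

\noindent Let $\mathbf Q$ and $\mathbf P$ be position and momentum, with
$[\mathbf Q,\mathbf P]=i$, and let
$\mathbf X_\phi:=\mathbf Q\cos\phi+\mathbf P\sin\phi$. The \emph{Wigner
function} $W_\rho$ is the function on $\R^2$ whose Fourier transform is
\[
 \widetilde W_\rho(t\cos\phi,t\sin\phi)=\chi_\rho(t,\phi)
 :=\Tr\big(\rho\, e^{-it\mathbf X_\phi}\big).
\]
Everything will be expressed through the functions
\[
 d_{j,k}(t):=\int h_j(x)h_k(x)e^{-itx}\,dx .
\]
They are the entries of the unitary operator $e^{-it\mathbf Q}$, so that
$|d_{j,k}(t)|\le1$.

\noindent We need two textbook facts \cite{Folland,Leonhardt}. First,
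$\mathbf X_\phi$ is the conjugate of $\mathbf Q$ by the unitary operator
$h_j\mapsto e^{ij\phi}h_j$. Hence
\begin{equation}\label{eq:expansion}
 \chi_\rho(t,\phi)=\sum_{j,k}\rho_{j,k}\,e^{-i(j-k)\phi}d_{j,k}(t).
\end{equation}
Second, $\rho\mapsto(2\pi)^{-1/2}\widetilde W_\rho$ extends to an isometry
from the Hilbert--Schmidt operators to $L^2(\R^2)$ (Moyal's identity). In
polar coordinates, this inverts \eqref{eq:expansion}:
\begin{equation}\label{eq:inversion}
 \rho_{j,k}=\frac1{2\pi}\int_0^\pi\!\!\int_\R
 |t|\,\overline{d_{j,k}(t)}\,e^{i(j-k)\phi}\chi_\rho(t,\phi)\,dt\,d\phi .
\end{equation}

\subsection{Statistical model}

\noindent We observe $n$ independent copies $(Y_\ell,\Phi_\ell)$ of a pair
$(Y,\Phi)$. The phase $\Phi$ is uniform on $[0,\pi]$, and
\[
 Y=\sqrt\eta\,X+\sqrt{(1-\eta)/2}\;\xi .
\]
Given $\Phi=\phi$, the variable $X$ has the law of $\mathbf X_\phi$ in the
state $\rho$. The noise $\xi$ is standard Gaussian and independent of
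$(X,\Phi)$, and the efficiency $0<\eta\le1$ is known. With
$Z:=Y/\sqrt\eta$ and $\gamma:=\frac{1-\eta}{4\eta}$, the model reads
\begin{equation}\label{eq:model}
 E\big[e^{-itZ}\mid\Phi=\phi\big]=e^{-\gamma t^2}\chi_\rho(t,\phi).
\end{equation}
The letters $C$ and $c$ denote positive constants. They may depend on
$B,r,\eta$ and on auxiliary exponents such as $\beta$, but never on
$\rho$, $n$ or the cut-offs.

\noindent The method goes back to \cite{VR}. Estimation of the matrix by
averaging pattern functions was developed in \cite{DMP,DLP,Richter}, and
its statistical theory for $\eta=1$ in \cite{AGG}. The growth of the
errors when $\eta<1$ was studied in \cite{DMS}, and the status of the
threshold $\eta=1/2$ was debated in \cite{DM,KHL}. After \cite{ABM}, a
thresholded estimator adapting to $B$ and $r$ was proposed in \cite{AMP}
for $\eta>1/2$. Kernel estimators of the Wigner function are analysed in
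\cite{BGA,LMP}, and general estimators built on the empirical
characteristic function in \cite{OM}. We know of no proof of the main
theorem other than the original one. Statements of \cite{ABM} are quoted
and numbered as in its arXiv version.

\subsection{Outline of the results}

\noindent The proof in \cite{ABM} controls the bias by a comparison
theorem for the Laguerre differential equation, followed by separate decay
estimates for $r<2$ and $r=2$. It controls the variance by Krasikov's
inequalities for Laguerre polynomials \cite{Kr05,Kr07} and a bound from
Szeg\H o's book, over three ranges of indices. Two observations remove all
of this. For the variance, the trivial bound $|d_{j,k}|\le1$ is already
enough. For the bias, one inequality with a free parameter gives the decay
of both the pattern functions and the state, for all $r$ at once.

\noindent That inequality is Lemma~\ref{lem:shift} in
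Section~\ref{sec:decay}. The main result is Theorem~\ref{th:main} in
Section~\ref{sec:matrix}. Its proof uses only Lemma~\ref{lem:shift} and
Propositions~\ref{prop:decay} and~\ref{prop:risk}, whose short proofs are
in the Appendix. The estimator, its tuning, the decomposition of the risk
and the idea of multiplying the two decays in the bias all come from
\cite{ABM}.

\noindent Sections~\ref{sec:nocut} and~\ref{sec:wigner} are not needed for
the main theorem. They treat the other three theorems of \cite{ABM}. We
recover Theorem~1 there (no noise) and Theorem~4 there (Wigner function)
in slightly stronger forms. We do not recover Theorem~2 there (weak noise,
no cut-off): the vacuum state is a counterexample to it, and we prove a
slower rate in its place.

\section{Decay of the Wigner function and of its transform}
\label{sec:decay}

\noindent Put
\[
 \beta_*:=B\quad\text{if } 0<r<2,\qquad\qquad
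 \beta_*:=\tanh B\quad\text{if } r=2 .
\]

\begin{proposition}\label{prop:decay}
Let $0<\beta<\beta_*$. For all $\rho\in\cR$ and $w\in\R^2$,
\[
 |\widetilde W_\rho(w)|\le Ce^{-\beta(\|w\|/2)^r}
 \qquad\text{and}\qquad
 |W_\rho(w)|\le Ce^{-\beta\|w\|^r}.
\]
\end{proposition}

\noindent The inequality $e^{2u}\ge1+2u$ can be rewritten as
\begin{equation}\label{eq:tanh}
 \tanh u\ge\frac{u}{1+u},\qquad u\ge0 .
\end{equation}
So the value $\beta=B/(1+\sqrt B)^2$, used in \cite{ABM} when $r=2$, is
smaller than $\beta_*$. The proposition is proved in the Appendix from the
following lemma.

\begin{lemma}\label{lem:shift}
For all $j,k\in\N$, $t\in\R$ and $u\ge0$,
\begin{equation}\label{eq:key}
 |d_{j,k}(t)|\le\exp\Big(u(j+k)-\frac{t^2}{4}\tanh u\Big).
\end{equation}
In particular, if $j+k\le N$ and $|t|/2\ge z\ge\sqrt N>0$, then
\begin{equation}\label{eq:tail}
 |d_{j,k}(t)|\le e^{-(z-\sqrt N)^2}.
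\end{equation}
\end{lemma}

\begin{proof}
We may assume $u>0$. The polynomials $\psi_j:=(2^jj!)^{-1/2}H_j$ are
orthonormal for $d\mu:=\pi^{-1/2}e^{-x^2}dx$ and satisfy
$\psi_j'=\sqrt{2j}\,\psi_{j-1}$. For real $y$, Taylor's formula is
therefore an orthogonal expansion of $\psi_j(\cdot-iy)$, and
\begin{equation}\label{eq:taylor}
 \int|\psi_j(x-iy)|^2\,d\mu(x)
 =\sum_{l=0}^j\binom jl\frac{(2y^2)^l}{l!}
 \le \exp\Big(2uj+\frac{2y^2}{e^{2u}-1}\Big),
\end{equation}
because $\binom jl(e^{2u}-1)^l\le e^{2uj}$ by the binomial theorem. In
$d_{j,k}(t)=\pi^{-1/2}\int\psi_j(x)\psi_k(x)e^{-x^2-itx}dx$, move the line
of integration to $\R-iy$. There the exponential has modulus
$e^{-x^2+y^2-ty}$. Since $1+2/(e^{2u}-1)=\coth u$, the Cauchy--Schwarz
inequality and \eqref{eq:taylor} give
\[
 |d_{j,k}(t)|\le\exp\big(u(j+k)+y^2\coth u-ty\big).
\]
The choice $y=\frac t2\tanh u$ yields \eqref{eq:key}.

For \eqref{eq:tail}, take $u=z/\sqrt N-1$. By \eqref{eq:tanh}, the
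exponent in \eqref{eq:key} is at most
$uN-z^2u/(1+u)=-Nu^2=-(z-\sqrt N)^2$.
\end{proof}

\noindent The ingredients of this proof are classical. Shifting the
contour is the Paley--Wiener device, and the equality in \eqref{eq:taylor}
is a special case of Gutzmer's formula for Hermite expansions
\cite{Thangavelu}. The hyperbolic tangent is familiar from the theory of
Hermite series with exponentially small coefficients, where it is usually
drawn from Mehler's formula \cite{Vemuri,GT,RR}. The bound \eqref{eq:tail}
plays the role of \cite[Lemma~2]{ABM}. For other classes of states, and for
converse statements, see \cite{Aubry}.

\section{Density matrix estimation}
\label{sec:matrix}

\subsection{Pattern functions}

\noindent For $\delta>0$, the \emph{pattern functions} with cut-off are
\begin{equation}\label{eq:pattern}
 f^{\eta,\delta}_{j,k}(x):=\frac12\int_{|t|\le1/\delta}
 |t|\,\overline{d_{j,k}(t)}\,e^{\gamma t^2}e^{-itx}\,dt .
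\end{equation}
Their Fourier transform is $\pi|t|\,d_{j,k}(t)e^{\gamma t^2}$ on
$|t|\le1/\delta$ and zero elsewhere. They are the functions of \cite{ABM},
in view of the classical formula \cite{Richter}
\begin{equation}\label{eq:laguerre}
 d_{j,k}(t)=(-it)^{j-k}\sqrt{\frac{2^{k-j}k!}{j!}}\;
 e^{-t^2/4}L_k^{j-k}\Big(\frac{t^2}2\Big),\qquad j\ge k .
\end{equation}
The proof of the main theorem makes no other use of this formula.

\subsection{Estimation procedure}

\noindent Let $N\ge1$ be real. The estimator is\footnote{The phase is the
one required by \eqref{eq:inversion} and by the reconstruction formula of
\cite{ABM}. The estimator is printed there with the conjugate phase, which
transposes the matrix.}
\begin{equation}\label{eq:estimator}
 \hat\rho_{j,k}:=\frac1n\sum_{\ell=1}^n
 f^{\eta,\delta}_{j,k}\Big(\frac{Y_\ell}{\sqrt\eta}\Big)
 e^{i(j-k)\Phi_\ell}\qquad\text{for } j+k\le N-1,
\end{equation}
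and $\hat\rho_{j,k}:=0$ otherwise. At most $N^2$ entries are estimated.
The risk $E\|\hat\rho-\rho\|_2^2:=\sum_{j,k}E|\hat\rho_{j,k}-\rho_{j,k}|^2$
is the sum of a truncation bias, a cut-off bias and a variance:
\begin{gather*}
 b_1^2:=\sum_{j+k>N-1}|\rho_{j,k}|^2,\qquad
 b_2^2:=\sum_{j+k\le N-1}|E\hat\rho_{j,k}-\rho_{j,k}|^2,\\
 \sigma^2:=\sum_{j+k\le N-1}E|\hat\rho_{j,k}-E\hat\rho_{j,k}|^2 .
\end{gather*}
It is convenient to write
\[
 z:=\frac1{2\delta},\qquad \Lambda:=2\beta z^r+2(z-\sqrt N)^2 .
\]

\begin{proposition}\label{prop:risk}
Let $0<\eta<1$, $0<\beta<\beta_*$ and $z\ge\sqrt N\ge1$. For all
$\rho\in\cR$,
\[
 b_1^2\le CN^{2-r/2}e^{-2BN^{r/2}},\qquad
 b_2^2\le Ce^{-\Lambda},\qquad
 \sigma^2\le C\,\frac{N^2}{n}\,e^{8\gamma z^2}.
\]
\end{proposition}

\noindent In this notation, the two systems by which
\cite[Theorem~3]{ABM} defines $N$ and $\delta$ are
\begin{equation}\label{eq:system}
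 \left\{\begin{array}{l}
 \Lambda+8\gamma z^2=\log n+a,\\[1mm]
 \Lambda-2BN^{r/2}=a',
 \end{array}\right.
 \qquad
 (a,a'):=\begin{cases}
 \big(0,\ (\log\log n)^2\big)&\text{if } r<2,\\[1mm]
 \big(\tfrac53\log N,\ 3\log N\big)&\text{if } r=2.
 \end{cases}
\end{equation}
As in the proof given there, the relevant solution is one with
$1/\delta\ge2\sqrt N$.

\begin{theorem}\label{th:main}
Let $0<\eta<1$, $B>0$, $0<r\le2$ and $0<\beta<\beta_*$. For large $n$, the
system \eqref{eq:system} has a solution with $z\ge\sqrt N\ge1$. For any
such solution, $N$ is of order $\log n$ and the estimator
\eqref{eq:estimator} satisfies
\[
 \sup_{\rho\in\cR}E\|\hat\rho-\rho\|_2^2\le C\,N^{2-r/2}e^{-2BN^{r/2}}.
\]
\end{theorem}

\noindent Theorem~3 of \cite{ABM} is the case $\eta\le1/2$, with any
$\beta<B$ if $r<2$ and with $\beta=B/(1+\sqrt B)^2$ if $r=2$.

\begin{proof}
The bound on $b_1^2$ in Proposition~\ref{prop:risk} is the announced rate.
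The second equation gives $e^{-\Lambda}\le e^{-2BN^{r/2}}$, which settles
$b_2^2$. Subtracting the two equations, we get
\[
 8\gamma z^2+2BN^{r/2}=\log n+a-a'.
\]
Hence $\sigma^2\le CN^2e^{a-a'}e^{-2BN^{r/2}}$ and, as $a\le a'$, also
$N\le z^2\le\log n/(8\gamma)$. If $r=2$, then
$N^2e^{a-a'}=N^{2/3}\le N$. If $r<2$, then
$N^2e^{a-a'}\le C(\log n)^2e^{-(\log\log n)^2}\le C$. This proves the risk
bound.

It remains to solve the system. Fix $N\ge1$. As $z$ increases from
$\sqrt N$, the quantity $\Lambda$ increases from
$2\beta N^{r/2}<2BN^{r/2}$ to infinity. So the second equation defines a
continuous function $z(N)\ge\sqrt N$, and it implies
$\Lambda+8\gamma z^2\le C(N+a')$. Along this curve,
$\Lambda+8\gamma z^2-a$ is $o(\log n)$ at $N=1$ and tends to infinity with
$N$, so it takes the value $\log n$. Any solution has
$\log n\le C(N+a')$ with $a'=o(\log n)$, whence $N\ge c\log n$.
\end{proof}

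\subsection{Estimation without cut-off}
\label{sec:nocut}

\noindent Now let $1/2<\eta\le1$, so that $4\gamma<1$. By \eqref{eq:key},
the integral \eqref{eq:pattern} converges over the whole line. We write
$f^\eta_{j,k}$ for its value and use these functions in
\eqref{eq:estimator}. Then $b_2=0$ by \eqref{eq:inversion} and
\eqref{eq:model}. The growth of the variance is governed by
\[
 \kappa:=\frac1{2\eta-1}=\frac{1+4\gamma}{1-4\gamma}.
\]

\begin{proposition}\label{prop:nocut}
Without cut-off, $\sigma^2\le CN^{5/2}\kappa^N/n$ for all $\rho\in\cR$ and
$N\ge1$. Conversely, if $1<\kappa'<\kappa$ and $\rho$ is the vacuum, that
is, the projection on $h_0$, then $\sigma^2\ge c\,(\kappa')^N/n$ for all
$N\ge3$.
\end{proposition}

\begin{theorem}\label{th:nocut}
Let $1/2<\eta\le1$, and let $N$ solve $N\log\kappa+2BN^{r/2}=\log n$. For
large $n$, the estimator without cut-off satisfies
\[
 \sup_{\rho\in\cR}E\|\hat\rho-\rho\|_2^2\le C\,N^{5/2}e^{-2BN^{r/2}}.
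\]
\end{theorem}

\begin{proof}
We have $\kappa^N/n=e^{-2BN^{r/2}}$. Add the bound on $\sigma^2$ to the
bound on $b_1^2$ in Proposition~\ref{prop:risk}, whose proof involves
neither $\eta$ nor $\delta$.
\end{proof}

\noindent For $\eta=1$ this gives $N=(\log n/(2B))^{2/r}$ and the rate
$(\log n)^{5/r}/n$. Theorem~1 of \cite{ABM} has the same $N$ and the rate
$(\log n)^{17/(3r)}/n$.

\noindent For $1/2<\eta<1$, Theorem~2 of \cite{ABM} takes $N$ of order
$\log n$ and announces a rate equal to $e^{8\gamma N}/n$ up to a power of
$\log n$. But $\log\kappa=2\operatorname{artanh}(4\gamma)>8\gamma$, and the
vacuum lies in every class $\cR$. By Proposition~\ref{prop:nocut}, the risk
of that estimator exceeds the announced rate by a positive power of $n$.
The discrepancy comes from \cite[Lemma~5]{ABM}, which underestimates the
contribution of the frequencies $|t|>2\sqrt{j+k+1}$. In this range of
$\eta$, Theorems~\ref{th:main} and~\ref{th:nocut} are both available. We
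make no claim that either rate is minimax.

\section{Wigner function estimation}
\label{sec:wigner}

\subsection{Kernel estimator}

\noindent Let $0<\eta<1$ and $h>0$. For $w=(q,p)$ write
$[w,\phi]:=q\cos\phi+p\sin\phi$. The kernel estimator of \cite{BGA},
restricted to a disc as in \cite{ABM}, is\footnote{The formula in
\cite{ABM} has a further factor $1/\pi$. Here that factor is supplied by
the density of $\Phi$.}
\begin{gather*}
 \widehat W_h(w):=\frac1n\sum_{\ell=1}^n
 K_h\Big([w,\Phi_\ell]-\frac{Y_\ell}{\sqrt\eta}\Big)\,
 \mathbb{I}\big(\|w\|\le1/h\big),\\
 K_h(x):=\frac1{4\pi}\int_{|t|\le1/h}|t|\,e^{\gamma t^2}e^{itx}\,dt .
\end{gather*}

\subsection{$\mathbb{L}_2$ risk}

\begin{theorem}\label{th:wigner}
Let $0<\eta<1$ and $0<\beta<\beta_*$. For large $n$ we have
$\sup_{\rho\in\cR}E\|\widehat W_h-W_\rho\|_2^2\le C\varphi_n^2$ with the
following choices.
\begin{itemize}
\item If $r=2$, take $h^{-2}=(2\log n+\log\log n)/(4\gamma+\beta)$ and
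\[
 \varphi_n^2=(\log n)^{\frac{6\gamma+\beta}{4\gamma+\beta}}\,
 n^{-\frac{\beta}{4\gamma+\beta}} .
\]
\item If $r<2$, let $h$ solve
$2\beta(2h)^{-r}+2\gamma h^{-2}=\log n-(\log\log n)^2$ and take
\[
 \varphi_n^2=e^{-2\beta(2h)^{-r}} .
\]
\end{itemize}
\end{theorem}

\noindent The bandwidths are those of \cite[Theorem~4]{ABM}. The rates are
smaller than the ones there by the factors $(\log n)^{1/2}$ and
$h^{3r-10}$ respectively.

\begin{proof}
By \eqref{eq:model}, inside the disc $E\widehat W_h$ is the inverse Fourier
transform of $\widetilde W_\rho(w)\,\mathbb{I}(\|w\|\le1/h)$. Moreover
$|K_h|\le e^{\gamma/h^2}/(4\pi\gamma)$. By Plancherel's formula, the risk
is at most
\[
 \int_{\|w\|>1/h}\Big(|W_\rho(w)|^2+\frac{|\widetilde W_\rho(w)|^2}{4\pi^2}
 \Big)dw+\frac{\pi}{h^2}\,\frac{\|K_h\|_\infty^2}{n}.
\]
Proposition~\ref{prop:decay}, applied with an exponent in
$(\beta,\beta_*)$, bounds this by
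\[
 Ce^{-2\beta(2h)^{-r}}+\frac{C}{nh^2}\,e^{2\gamma/h^2}.
\]
If $r=2$, the first term is at most $Cn^{-\beta/(4\gamma+\beta)}$ and the
second is at most $C\varphi_n^2$. If $r<2$, the second term is the first
multiplied by $h^{-2}e^{-(\log\log n)^2}$, and this factor is bounded
because $2\gamma h^{-2}\le\log n$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:decay}}

\noindent Choose $0<B'<B$ such that $\beta<B'$ if $r<2$, and
$\beta<\tanh B'$ if $r=2$. For $z>0$ put $u:=B'z^{r-2}$. We claim that,
with $m:=j+k$,
\[
 e^{-B'm^{r/2}}\,|d_{j,k}(\pm2z)|\le e^{-z^2\tanh u}.
\]
If $m\le z^2$, this follows from \eqref{eq:key}, because
$um\le B'm^{r/2}$. If $m>z^2$, it follows from $|d_{j,k}|\le1$, because
$B'm^{r/2}\ge uz^2\ge z^2\tanh u$. Summing over $j$ and $k$,
\begin{equation}\label{eq:sum}
 \sum_{j,k}|\rho_{j,k}|\,|d_{j,k}(\pm2z)|
 \le e^{-z^2\tanh u}\sum_{j,k}e^{-(B-B')(j+k)^{r/2}}
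 \le Ce^{-\beta z^r}.
\end{equation}
The last step holds because $z^{2-r}\tanh u$ has a limit larger than
$\beta$ as $z\to\infty$, namely $B'$ if $r<2$ and $\tanh B'$ if $r=2$. By
\eqref{eq:expansion}, this is the bound on $\widetilde W_\rho$.

\noindent The bound on $W_\rho$ is used only in Section~\ref{sec:wigner}.
It follows from the parity formula
$W_\rho(q,p)=\frac1\pi\Tr(\rho\,e^{2i(p\mathbf Q-q\mathbf P)}\Pi)$, where
$\Pi h_j=(-1)^jh_j$ \cite{Royer}. Indeed, this formula shows that
$\pi|W_\rho(q,p)|$ is at most the left side of \eqref{eq:sum} with
$z=\sqrt{q^2+p^2}$. \qed

\subsection{Proof of Proposition~\ref{prop:risk}}

\noindent\emph{Variance.} Since $|d_{j,k}|\le1$, we have
\[
 |f^{\eta,\delta}_{j,k}|\le\int_0^{2z}te^{\gamma t^2}dt
 \le\frac{e^{4\gamma z^2}}{2\gamma}.
\]
Each of the at most $N^2$ entries therefore has variance at most
$e^{8\gamma z^2}/(4\gamma^2n)$.

\medskip
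\noindent\emph{Cut-off bias.} By \eqref{eq:model} and \eqref{eq:pattern},
$E\hat\rho_{j,k}$ is the integral \eqref{eq:inversion} restricted to
$|t|\le2z$. On the remaining set, bound $d_{j,k}$ by \eqref{eq:tail}, and
bound $\chi_\rho$ by Proposition~\ref{prop:decay} with an exponent
$\beta'\in(\beta,\beta_*)$. Putting $x=|t|/2$, and noting that
$N\le z^2\le x^2$, we obtain
\[
 b_2\le CNe^{-(z-\sqrt N)^2}\int_z^\infty xe^{-\beta'x^r}dx
 \le Ce^{-(z-\sqrt N)^2-\beta z^r}
 \int_0^\infty x^3e^{-(\beta'-\beta)x^r}dx .
\]
The right side is a constant times $e^{-\Lambda/2}$.

\medskip
\noindent\emph{Truncation bias.} For $x\in[m+1,m+2]$ we have
$x^{r/2}\le m^{r/2}+2$, so
\[
 b_1^2\le\sum_{m>N-1}(m+1)e^{-2Bm^{r/2}}
 \le e^{4B}\int_N^\infty xe^{-2Bx^{r/2}}dx .
\]
Substitute $x^{r/2}=N^{r/2}+v$. As $N\ge1$, we have
$x\,dx\le\frac2rN^{2-r/2}(1+v)^{4/r-1}dv$, and the integral is at most
$CN^{2-r/2}e^{-2BN^{r/2}}$. \qed

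\subsection{Proof of Proposition~\ref{prop:nocut}}

\noindent\emph{Upper bound.} By \eqref{eq:model} and
Proposition~\ref{prop:decay}, the conditional density of $Z$ given $\Phi$
is at most $\frac1{2\pi}\int|\chi_\rho(t,\Phi)|\,dt\le C$. Plancherel's
formula gives
\[
 \sigma^2\le\frac Cn\int t^2e^{2\gamma t^2}S(t)\,dt,\qquad
 S(t):=\sum_{j+k\le N-1}|d_{j,k}(t)|^2 .
\]
If $\eta=1$, then $S(t)\le N$ by unitarity, and $S(t)\le N^2e^{-t^2/8}$ for
$|t|\ge4\sqrt N$ by \eqref{eq:tail}. So the integral is at most
$CN^{5/2}$.

\noindent If $\eta<1$, use \eqref{eq:key} with
$u=\frac12\log\kappa+\frac1N$. Then $\tanh u\ge4\gamma+c/N$, and
\[
 e^{2\gamma t^2}S(t)\le e^{2}\,e^{-ct^2/(2N)}\sum_{m\le N-1}(m+1)\kappa^m
 \le CN\kappa^Ne^{-ct^2/(2N)}.
\]
So the integral is at most $CN^{5/2}\kappa^N$.

\medskip
\noindent\emph{Lower bound.} In the vacuum,
$\chi_\rho(t,\phi)=e^{-t^2/4}$, so $Z$ is centred Gaussian with variance
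$1/(2\eta)$. Let $k:=\lfloor(N-1)/2\rfloor\ge1$. Since
$E\hat\rho_{k,k}=0$, we have $n\sigma^2\ge E|f^\eta_{k,k}(Z)|^2$.

\noindent Let $g$ be the centred Gaussian density of variance $v$, where
$0<v<1/(2\eta)$, and put $s:=\frac12-2\gamma+v$. By \eqref{eq:laguerre},
$d_{k,k}(t)=e^{-t^2/4}L_k(t^2/2)$, where
$L_k(x)=\sum_l\binom kl(-x)^l/l!$. Hence
\[
 \int f^\eta_{k,k}\,g
 =\int_0^\infty te^{-st^2/2}L_k(t^2/2)\,dt
 =\int_0^\infty e^{-sx}L_k(x)\,dx
 =\frac{(s-1)^k}{s^{k+1}} .
\]
As $v\to0$, the ratio $(1-s)/s$ tends to $\kappa$. Fix $v$ so that this
ratio is at least $\kappa'$. The density $g$ is at most a constant times
the density of $Z$, and $2k\ge N-3$. Therefore
\[
 E|f^\eta_{k,k}(Z)|^2\ge c\int|f^\eta_{k,k}|^2g
 \ge c\,\Big|\int f^\eta_{k,k}\,g\Big|^2\ge c\,(\kappa')^{N}. \qed
\]

\end{document}
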